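\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{propA}{Proposition A.1}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\title{A Short Proof that Very Weak Navier--Stokes Solutions\\ with Finite Initial Energy are Leray--Hopf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show, by summing one geometric series, that a very weak solution to the Navier--Stokes Cauchy problem with square-integrable datum is a Leray--Hopf solution. Galdi's theorem asserts this also when the Prodi--Serrin condition holds only away from $t=0$ and the datum is attained weakly. We obtain that version only under one more condition, which is necessary: no energy concentrates as $t\to0$. The original proof has a gap at this point, and we give a counterexample to the linear uniqueness property on which it rests.
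\end{abstract}

\section{Introduction}

Fix $0<T<\infty$ and $v_0\in L^2_\sigma(\R^3)$, and consider the problem\footnote{The subscript $\sigma$ means solenoidal, $\|\cdot\|_q$ is the norm of $L^q(\R^3)$, $(f,g):=\int_{\R^3}f\cdot g$, and $L^{p,q}:=L^p(0,T;L^q(\R^3))$.}
\begin{equation}\label{NS}
\partial_tv+v\cdot\nabla v=\Delta v-\nabla p,\quad \Div v=0\quad\text{in }\R^3\times(0,T),\qquad v(0)=v_0 .
\end{equation}
A \emph{distributional solution} is a solenoidal field $v\in L^2_{\rm loc}(\R^3\times[0,T))$ such that
\begin{equation}\label{weak}
\int_0^T(v,\partial_t\varphi+\Delta\varphi+v\cdot\nabla\varphi)=-(v_0,\varphi(0))
\end{equation}
for all $\varphi$ in $\mathcal D_T$, the set of solenoidal fields in $C_0^\infty(\R^3\times[0,T))$. It is \emph{Leray--Hopf} if it lies in $C_w([0,T];L^2_\sigma)\cap L^2(0,T;H^1)$ and
\begin{equation}\label{EI}
\|v(t)\|_2^2+2\int_0^t\|\nabla v\|_2^2\le\|v_0\|_2^2,\qquad 0\le t\le T.
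\end{equation}
It is \emph{very weak} if
\begin{equation}\label{PS}
v\in L^{r,s},\quad \frac2r+\frac3s=1,\quad 3<s<\infty,\qquad\text{or}\qquad v\in C([0,T];L^3).
\end{equation}
In the second case we set $(r,s)=(\infty,3)$.

That very weak solutions are Leray--Hopf was proved, under various extra hypotheses, by Foias \cite{Fo}, Fabes, Jones and Rivi\`ere \cite{FJR}, and Giga \cite{Gi}; see \cite{Ja} for a recent account. Galdi \cite{G} removed the extra hypotheses. His proof is by duality, as in \cite{G4}. It constructs a finite-energy solution of the linearized problem, and then solves the adjoint problem in two maximal regularity classes at once. Theorem 1.1 of \cite{G} states that a distributional solution is Leray--Hopf, and attains $v_0$ strongly, as soon as
\begin{equation}\label{H}
\begin{gathered}
v\text{ satisfies \eqref{PS} on $[\delta,T]$ for all small }\delta>0,\\
v(t)\rightharpoonup v_0\ \text{ in }L^2_\sigma\ \text{ as }t\to0^+.
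\end{gathered}
\end{equation}

Our aim is to prove the following result using only the heat equation. As usual, $v$ may be redefined on a null set of times.

\begin{theorem}\label{main}
Let $v$ be a distributional solution with $v_0\in L^2_\sigma$.
\begin{itemize}
\item[\rm(a)] If \eqref{PS} holds, then $v\in C([0,T];L^2_\sigma)\cap L^2(0,T;H^1)$, $v(0)=v_0$, and \eqref{EI} holds with equality. In particular, $v$ is Leray--Hopf.
\item[\rm(b)] If \eqref{H} holds, then $v\in C_w([0,T];L^2_\sigma)\cap C((0,T];L^2_\sigma)\cap L^2(0,T;H^1)$, the limit $d:=\lim_{t\to0^+}\|v(t)-v_0\|_2^2$ exists, and
\begin{equation}\label{Ed}
\|v(t)\|_2^2+2\int_0^t\|\nabla v\|_2^2=\|v_0\|_2^2+d,\qquad 0<t\le T.
\end{equation}
\item[\rm(c)] In {\rm(b)} one has
\begin{equation}\label{conc}
d=\lim_{M\to\infty}\ \liminf_{t\to0^+}\int_{\{|v(t)|>M\}}|v(t)|^2 .
\end{equation}
Hence $v$ is Leray--Hopf, and attains $v_0$ strongly, if and only if the right side of \eqref{conc} is zero.
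\end{itemize}
\end{theorem}

Part (a) is the result announced in the abstract of \cite{G}, in full. Parts (b) and (c) \emph{fall short of the literal statement of} \cite[Theorem 1.1]{G}, which amounts to saying that $d$ is always zero. We neither prove nor disprove this, and the argument in \cite{G} does not prove it either. Its last step treats a test function that depends on $\delta$ as fixed while $\delta\to0$ (Remark \ref{gap}). The same step would give uniqueness for a linear problem for which uniqueness is false (Proposition A.1).

A closely related question is left open by Bradshaw and Hudson \cite{BH}: must a suitable solution in the energy class vanish if it attains the datum $0$ only weakly? Without the energy bound, there are nonzero periodic solutions that are smooth for $t>0$ and start from rest \cite{CDP}.

Of the four corollaries in \cite{G}, the first two now carry a hypothesis. The other two are unchanged.

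\begin{corollary}[Energy Equality]\label{c1}
Assume \eqref{H}. Suppose that, as $t\to0^+$, either $\liminf\|v(t)\|_2\le\|v_0\|_2$ or $\liminf\|v(t)\|_q<\infty$ for some $q\in(2,\infty)$. Then $v$ is Leray--Hopf, attains $v_0$ strongly, and satisfies \eqref{EI} with equality.
\end{corollary}

\begin{corollary}[Liouville-Type]\label{c2}
If $v_0=0$ in Corollary \ref{c1}, then $v\equiv0$.
\end{corollary}

\begin{corollary}[Uniqueness]\label{c3}
Under \eqref{PS}, every Leray--Hopf solution with datum $v_0$ equals $v$.
\end{corollary}

\begin{corollary}[Regularity]\label{c4}
Under \eqref{H}, $v$ is smooth in $\R^3\times(0,T]$.
\end{corollary}

To prove (a) we write $v=a+b$, where $a$ is small and $b$ is bounded with bounded support. Since $v$ is locally square-integrable, $b\otimes v$ is \emph{already} a finite-energy source term. The remaining term $a\otimes v$ is removed by a geometric series, on all of $[0,T]$ at once. No adjoint problem, approximation scheme, $L^p$ maximal regularity, bootstrap or continuation in time is needed. Nor do we use any existence or uniqueness theorem for \eqref{NS}.

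The ingredients are known. The integral equation and its estimate for $s>3$ come from \cite{FJR}. The estimate for $s=3$ is a Hilbert space variant of the one in Monniaux's uniqueness proof \cite{Mo}. A splitting into small and bounded parts is also used in \cite{G}. Running one iteration in two spaces is the usual persistency argument \cite{LR}; with the truncated part taken as a source, it is the ``regularity lifting'' of elliptic theory \cite{CL}. Part (c) uses Calder\'on's splitting of the data \cite{Ca}, much as in \cite{Ba}.

Section 2 contains two linear lemmas, and Section 3 the proofs. The Appendix contains the counterexample, on which the proofs do not depend.

\section{Preparatory Results}

Let $\Gamma$ be the heat kernel and $\PP$ the Helmholtz projection, which is bounded on $L^q$ for $1<q<\infty$. We write $(a\otimes w)_{ij}=a_iw_j$, $(\nabla w)_{ij}=\partial_iw_j$ and $(\Div F)_j=\partial_iF_{ij}$. Recall that
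\begin{equation}\label{skew}
(u\otimes w,\nabla w)=0\qquad\text{for }u,w\in H^1,\ \Div u=0.
\end{equation}
Define
\[
SF(t):=-\PP\int_0^t\Div e^{(t-\tau)\Delta}F(\tau)\,d\tau .
\]
Since $\|\nabla\Gamma(t)\|_1=c\,t^{-1/2}$, the operator $S$ is bounded on $L^{1,q}$ for $1<q<\infty$. We work in the two Banach spaces
\[
E:=C([0,T];L^2_\sigma)\cap L^2(0,T;H^1),\qquad
X:=\begin{cases}L^{r,s}&\text{if }s>3,\\ L^{2,3}&\text{if }s=3.\end{cases}
\]
Constants $c$ may depend on $s$ and $T$.

\begin{lemma}\label{stokes}
Let $v_0\in L^2_\sigma$, $F\in L^{1,q}$ with $1<q<\infty$, and $u:=e^{t\Delta}v_0+SF$.
\begin{itemize}
\item[\rm(i)] If $v\in L^{1,m}$, $1<m<\infty$, is solenoidal and
\begin{equation}\label{St}
\int_0^T\big[(v,\partial_t\varphi+\Delta\varphi)+(F,\nabla\varphi)\big]=-(v_0,\varphi(0))\quad\text{for all }\varphi\in\mathcal D_T,
\end{equation}
then $v=u$.
\item[\rm(ii)] If $F\in L^{2,2}$, then $u\in E$, $u(0)=v_0$, $\|u\|_E\le c\,(\|v_0\|_2+\|F\|_{L^{2,2}})$, and
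\begin{equation}\label{en}
\|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2=\|v_0\|_2^2+2\int_0^t(F,\nabla u).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Duhamel's formula, $u$ also satisfies \eqref{St}. Extend $z:=v-u$ by zero to $t<0$. Taking $\varphi=\curl\psi$, we see that $\curl z$ solves the heat equation in $\R^3\times(-\infty,T)$. Its space-time mollifications are bounded classical solutions that vanish initially, so $\curl z=0$. Since also $\Div z=0$, for a.e.\ $t$ the field $z(t)\in L^2+L^q+L^m$ is harmonic. Hence it is zero.

(ii) This is the standard energy theory of the heat equation with the solenoidal right side $-\PP\Div F\in L^2(0,T;H^{-1})$; see \cite[Ch.~III, \S1]{Te}.
\end{proof}

\begin{lemma}\label{prod}
For every $a\in L^{r,s}$, solenoidal or not,
\begin{align}
\|a\otimes w\|_{L^{2,2}}&\le c\,\|a\|_{L^{r,s}}\|w\|_E,\label{pE}\\
\|S(a\otimes w)\|_X&\le c\,\|a\|_{L^{r,s}}\|w\|_X.\label{pX}
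\end{align}
\end{lemma}

\begin{proof}
The H\"older and Sobolev inequalities give
\[
\|a\otimes w\|_2\le c\,\|a\|_s\|w\|_2^{1-3/s}\|\nabla w\|_2^{3/s}.
\]
Since $\frac1r+\frac3{2s}=\frac12$, \eqref{pE} follows.

Put $F=a\otimes w$. If $s>3$, then $\|\nabla\Gamma(t)\|_{s/(s-1)}=c\,t^{-1+1/r}$, so by Young's inequality
\[
\|SF(t)\|_s\le c\int_0^t(t-\tau)^{-1+1/r}\|a(\tau)\|_s\|w(\tau)\|_s\,d\tau .
\]
By the Hardy--Littlewood inequality, convolution with $|t|^{-1+1/r}$ maps $L^{r/2}(\R)$ into $L^r(\R)$ for $2<r<\infty$. This gives \eqref{pX}.

If $s=3$, we take the Fourier transform in $x$:
\[
|\xi|^{1/2}|\widehat{SF}(\xi,t)|\le\int_0^t|\xi|^2e^{-(t-\tau)|\xi|^2}\,|\xi|^{-1/2}|\widehat F(\xi,\tau)|\,d\tau .
\]
The time kernel has integral at most $1$, so $S$ maps $L^2(0,T;\dot H^{-1/2})$ boundedly into $L^2(0,T;\dot H^{1/2})$. The embeddings $L^{3/2}\subset\dot H^{-1/2}$ and $\dot H^{1/2}\subset L^3$ then give
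\[
\|SF\|_{L^{2,3}}\le c\,\|F\|_{L^{2,3/2}}\le c\,\|a\|_{L^{\infty,3}}\|w\|_{L^{2,3}}.\qedhere
\]
\end{proof}

\section{Proofs of Theorem 1.1 and its Corollaries}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
Write $v=a+b$, where $b$ is bounded with bounded support and $\|a\|_{L^{r,s}}$ is as small as we wish. For $s>3$ this is possible by density. For $s=3$, uniform continuity allows us to take for $b$ a step function of $t$ with values in $C_0^\infty$. By Lemmas \ref{stokes}(ii) and \ref{prod}, we may thus assume that
\[
Lw:=S(a\otimes w)
\]
has norm at most $\frac12$ both on $E$ and on $X$.

Lemma \ref{stokes}(i), with $F=v\otimes v\in L^{1,s/2}$, gives
\[
v=h+Lv,\qquad h:=e^{t\Delta}v_0+S(b\otimes v).
\]
Since $r,s\ge2$, we have $b\otimes v\in L^{2,2}$, and so $h\in E$. Also $v\in X$. Iterating,
\[
v=\sum_{k=0}^{n-1}L^kh+L^nv .
\]
As $n\to\infty$, the sum converges in $E$ and the remainder tends to $0$ in $X$. Therefore $v\in E$.

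Now $v\otimes v\in L^{2,2}$ by \eqref{pE}. Lemma \ref{stokes}(ii) and \eqref{skew} give $v(0)=v_0$ and the energy equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
For a.e.\ small $\delta$, we have $v(\delta)\in L^2_\sigma$, and $\delta$ is a Lebesgue point of $t\mapsto v(t)\in L^1(\{|x|<R\})$ for every integer $R$. In \eqref{weak}, multiply $\varphi$ by a cut-off that rises from $0$ to $1$ on $[\delta,\delta+\eta]$, and let $\eta\to0$. This shows that $v$ is a distributional solution on $[\delta,T)$ with datum $v(\delta)$. Part (a) applies there. Since $\delta$ can be arbitrarily small, $v\in C((0,T];L^2_\sigma)$ and
\begin{equation}\label{del}
\|v(t)\|_2^2+2\int_\delta^t\|\nabla v\|_2^2=\|v(\delta)\|_2^2\qquad\text{for all }0<\delta\le t\le T.
\end{equation}
The continuous representative still tends weakly to $v_0$. As $\delta\downarrow0$, the right side of \eqref{del} is monotone. It is bounded, because weakly convergent sequences are bounded. It therefore has a finite limit $\ell$, and
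\[
\|v(\delta)-v_0\|_2^2=\|v(\delta)\|_2^2-2(v(\delta),v_0)+\|v_0\|_2^2\to\ell-\|v_0\|_2^2=d .
\]
Letting $\delta\to0$ in \eqref{del} gives \eqref{Ed} and $v\in L^2(0,T;H^1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(c)}]
Let $A_t:=\{|v(t)|>M\}$ and $\mu_M(t):=\int_{A_t}|v(t)|^2$. Then
\[
\mu_M(t)^{1/2}\le\|v(t)-v_0\|_2+\|v_0\mathbf 1_{A_t}\|_2,\qquad |A_t|\le\ell/M^2 .
\]
So the right side of \eqref{conc} is at most $d$.

For the converse, fix $M$ and let $g_\delta:=\PP\big(v(\delta)\mathbf 1_{\R^3\setminus A_\delta}\big)$. These fields are bounded in $L^2\cap L^4$, uniformly in $\delta$, and $\|v(\delta)-g_\delta\|_2^2\le\mu_M(\delta)$. Put $h(t):=e^{(t-\delta)\Delta}g_\delta$ and $z:=v-h$. By \eqref{skew},
\[
2(v\otimes v,\nabla z)=2(v\otimes h,\nabla z)\le2\|\nabla z\|_2^2+\tfrac12\|v\|_4^2\|g_\delta\|_4^2 .
\]
Hence \eqref{en}, applied to $z$ on $[\delta,t]$, yields
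\[
\|v(t)-e^{(t-\delta)\Delta}g_\delta\|_2^2\le\mu_M(\delta)+C\int_0^t\|v\|_{H^1}^2,
\]
with $C$ independent of $\delta$ and $t$. Let $\delta\to0$ along a sequence on which $\mu_M(\delta)$ tends to its lower limit and $g_\delta$ converges weakly in $L^2$ to some $g$. Then
\[
\|v(t)-e^{t\Delta}g\|_2^2\le\liminf_{\delta\to0^+}\mu_M(\delta)+C\int_0^t\|v\|_{H^1}^2 .
\]
As $t\to0$, the left side tends to $d+\|v_0-g\|_2^2$. Thus $d\le\liminf_{\delta\to0^+}\mu_M(\delta)$ for every $M$, which proves \eqref{conc}. Finally, by \eqref{Ed}, inequality \eqref{EI} holds if and only if $d=0$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c1} and \ref{c2}]
In the first case $d=\ell-\|v_0\|_2^2\le0$. In the second, $\mu_M(t)\le M^{2-q}\|v(t)\|_q^q$, so $d=0$ by \eqref{conc}. Both corollaries now follow from \eqref{Ed}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c3} and \ref{c4}]
It is classical that a Leray--Hopf solution satisfying \eqref{PS} is the only Leray--Hopf solution with its datum, and is smooth in $\R^3\times(0,T]$; see \cite[Theorems 4.2, 5.2, 7.2]{Ga}. By Theorem \ref{main}, this applies on $[0,T]$ in the first case and on each $[\delta,T]$ in the second.
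\end{proof}

\begin{remark}
Under \eqref{H} we also have $d=0$ if $v\in L^{4,4}$, by Lemma \ref{stokes} with $F=v\otimes v$. This covers the case in which $t^{1/r}\|v(t)\|_s$ is bounded, whatever the bound. Indeed, $v$ then lies in $L^{2s/(s-2),s}\cap L^{r/2,s}$. If $s\ge4$, interpolate the first space with $L^{\infty,2}$. If $3\le s<4$, interpolate the second with $L^{2,6}$.
\end{remark}

\begin{remark}\label{gap}
We describe the gap in \cite[Section 3]{G}, with the numbering of the arXiv version. There $w=v-u$, where $u$ is a finite-energy solution of the linear problem with drift $v$ and datum $v_0$. Identity (3.3) of that paper reads
\[
\int_{2\delta}^T(\chi_\delta w,f)=-\int_{2\delta}^{3\delta}\chi_\delta'\,(w,\psi),
\]
where $\chi_\delta$ is a cut-off in time. The right side is said to tend to zero because $w(t)\rightharpoonup0$ and $\psi$ is strongly continuous in time. But $\psi=\psi_\delta$ solves the adjoint problem with drift $\chi_{2\delta/3}v$. Its modulus of continuity is controlled through the Prodi--Serrin norm of that drift, which \eqref{H} allows to diverge as $\delta\to0$.

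The energy bound on $\psi_\delta$ is uniform. It suffices if $w(t)\to0$ strongly, a case contained in Corollary \ref{c1}. For weak convergence the step is invalid: it would apply unchanged to the drift $B$ and the field $w$ of Proposition A.1, and give $w\equiv0$. Since $B\ne w$, that example refutes the argument and not the nonlinear statement.
\end{remark}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}

We show that linear uniqueness fails even when the drift is smooth for $t>0$ and has finite energy and dissipation. Scalar examples of energy arriving from infinite frequency are given in \cite{ChL}. Here the pressure spreads the energy out from a point. The use of fast oscillations to produce a bracket is a standard device of control theory.

\begin{propA}
There exist $T>0$, a drift $B\in E\cap C^\infty(\R^3\times(0,T])$ with bounded support, and $w\in C((0,T];L^2_\sigma)\cap L^2(0,T;H^1)$ such that
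\begin{equation}\label{lin}
\int_0^T(w,\partial_t\varphi+\Delta\varphi+B\cdot\nabla\varphi)=0\qquad\text{for all }\varphi\in\mathcal D_T,
\end{equation}
while $w(t)\rightharpoonup0$ in $L^2$ and $\|w(t)\|_2\to1$ as $t\to0^+$.
\end{propA}

\begin{proof}
Let $(\rho,\theta,z)$ be cylindrical coordinates, and put $y:=\rho^2/2$ and $\Pi:=\{(y,z):y>0\}$. The fields in Steps 1 and 2 are axisymmetric. On such fields $(e_3\times x)\cdot\nabla W=e_3\times W$, and the generator of $L^2$-preserving dilations,
\[
\Lambda:=\tfrac32+x\cdot\nabla=\tfrac32+2y\partial_y+z\partial_z,
\]
acts on each cylindrical component separately.

\smallskip
\emph{Step 1: a periodic meridional field.}
Fix $0\le g\in C_0^\infty(\Pi)$, even in $z$, with $\|g\|_2=1$. The functions $H:=yg^2$ and $K:=\frac12\int_{-\infty}^z\zeta\,g^2(y,\zeta)\,d\zeta$ lie in $C_0^\infty(\Pi)$. With $\{\alpha,\beta\}:=\alpha_{zz}\beta_{yy}-\alpha_{yy}\beta_{zz}$, we have
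\[
g\Lambda g=H_y+K_{zz}=\{z^2/4,\,yH\}+\{-yz^2/4,\,H\}+\{-y^2/2,\,K\}.
\]
Cutting off the three polynomials away from the supports of $H$ and $K$, we obtain $g\Lambda g=\sum_{j=1}^3\{\alpha_j,\beta_j\}$ with $\alpha_j,\beta_j\in C_0^\infty(\Pi)$. For $\tau\in\R$ define
\[
\Phi:=\sum_{j=1}^3\sqrt{2/j}\,(\alpha_j\sin j\tau+\beta_j\cos j\tau),\qquad
V:=-\rho^{-1}\Phi_{zz}\,e_\rho+\Phi_{yz}\,e_3 .
\]
Then $\Div V=0$. Writing $V^\rho$ for the radial component, we have
\begin{equation}\label{VG}
\partial_\tau V-\nabla\Phi_{y\tau}=G\,e_\rho,\qquad G:=\partial_\tau V^\rho-\rho\,\Phi_{yy\tau}.
\end{equation}
The mean in $\tau$ of $GV^\rho=\frac12\partial_\tau(V^\rho)^2+\Phi_{zz}\Phi_{yy\tau}$ is $-\sum_j\{\alpha_j,\beta_j\}=-g\Lambda g$. Therefore
\[
N:=N_0-2\int_0^\tau(GV^\rho+g\Lambda g)\,d\tau'
\]
is periodic in $\tau$. We choose the constant $N_0$ so that $N\ge1$.

\smallskip
\emph{Step 2: an approximate profile.}
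Let $\Sigma\subset\Pi$ be a compact set containing the supports of $g,\alpha_j,\beta_j$, and let $\chi\in C_0^\infty(\Pi)$ equal $1$ near $\Sigma$. For $\lambda\ge1$ put $\kappa:=\lambda^{-2}$ and $\tau:=\lambda^5/5$, so that $d\tau/d\lambda=\kappa^{-2}$. Define the following functions of $(x,\lambda)$:
\[
m:=\sqrt{g^2+\kappa^2N},\quad W:=\chi m\,e_\theta+\kappa V,\quad \Omega:=\frac{G}{\kappa m},\quad P:=-\frac{\Phi_{y\tau}}{\kappa}.
\]
Then $W,\Omega,P$ are smooth and supported in a fixed ball, $\Div W=0$, and $\|W\|_2\to1$ as $\lambda\to\infty$. Since $m\ge\kappa$, these three functions and each of their $x$-derivatives grow at most polynomially in $\lambda$. We claim that
\begin{equation}\label{res}
R:=(\partial_\lambda+\Lambda)W+\Omega\,e_3\times W+\nabla P=O(\kappa)
\end{equation}
uniformly in $x$. By \eqref{VG}, the meridional part of $R$ is $(\kappa'+\kappa\Lambda)V$. Outside $\Sigma$, the azimuthal component is $R^\theta=\sqrt{N_0}\,(\kappa'+\kappa\Lambda)\chi$. On $\Sigma$, the definition of $N$ gives
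\[
mR^\theta=\tfrac12(\partial_\lambda+3+x\cdot\nabla)m^2+GV^\rho
=\kappa\kappa'N+\tfrac12\kappa^2(3+x\cdot\nabla)N=O(\kappa^2).
\]
As $m\ge\kappa$, this proves \eqref{res}. In particular, $\int_1^\infty\|R\|_2\,d\lambda<\infty$.

\smallskip
\emph{Step 3: rescaling and correction.}
Let $\lambda(t):=-\frac49\log t$ for $0<t\le T:=e^{-9/4}$, and set
\[
U(x,t):=e^{3\lambda/2}W(e^\lambda x,\lambda),\qquad B(x,t):=\lambda'(t)\,\Omega(e^\lambda x,\lambda)\,e_3\times x .
\]
Both fields are solenoidal. Up to powers of $|\log t|$,
\[
\|\nabla U\|_2^2+\|\Delta U\|_2\lesssim t^{-8/9},\qquad\|B\|_2\lesssim t^{1/9},\qquad\|\nabla B\|_2\lesssim t^{-1/3}.
\]
Thus $U\in L^2(0,T;H^1)$ and $B\in E$. By \eqref{res}, modulo a gradient,
\[
\partial_tU+B\cdot\nabla U-\Delta U=\lambda'e^{3\lambda/2}R(e^\lambda x,\lambda)-\Delta U=:f,\qquad f\in L^{1,2}.
\]

For large $n$, let $u_n\in E$ vanish for $t\le1/n$ and solve
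\[
\partial_tu_n+\PP(B\cdot\nabla u_n)-\Delta u_n=\PP f\qquad\text{on }(1/n,T),
\]
where $B$ and $f$ are smooth and bounded. The drift does not contribute to the energy identity, so $\|u_n-u_k\|_E\le c\int_{1/n}^{1/k}\|f\|_2$ for $n>k$. Hence $u_n$ converges in $E$ to some $u$ with $u(0)=0$.

The field $w:=U-u$ solves the homogeneous equation for $t>0$. As $t\to0$, we have $\|u(t)\|_2\to0$ and $\|U(t)\|_2\to1$, and the support of $U(t)$ shrinks to the origin. So $w(t)\rightharpoonup0$ and $\|w(t)\|_2\to1$. Finally, $B\otimes w\in L^{1,1}$, so testing the equation on $(\delta,T)$ and letting $\delta\to0$ gives \eqref{lin}.
\end{proof}

\end{document}
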